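\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\Hu}{\mathrm{Hu}_X}
\newcommand{\WHu}{\mathcal{W}(\mathrm{Hu}_X)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Vol}{\mathrm{Vol}_{\mathbb{Z}}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\NC}{\mathrm{NC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hurwitz polytopes and Euler characteristics]{Hurwitz polytopes of toric varieties and Euler characteristics of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sano's theorem that the Hurwitz polytope of a smooth polarized toric variety is the convex hull of the Hurwitz vectors of the regular triangulations of its momentum polytope. The proof computes the Euler characteristic of one algebraic curve in two ways.
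\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a smooth complex projective toric variety of dimension $n$, and let $L$ be a very ample line bundle on $X$ with momentum polytope $Q\subset\RR^n$. The lattice points
$$
A=Q\cap\ZZ^n=\{\omega_0,\ldots,\omega_N\}
$$
index the monomial basis of $H^0(X,L)$, which embeds $X$ in $\PP^N$. We assume that the degree $d$ of $X\subset\PP^N$ is at least two.

We first recall the Hurwitz form. Let $V$ be the space of complex $n\times(N+1)$ matrices $f=(f_{ik})$, and put
$$
Z(f):=\{x\in X\mid fx=0\}.
$$
A point of $Z(f)$ is \textit{degenerate} if the differentials of these $n$ equations on $X$ are linearly dependent at that point. The matrices $f$ for which $Z(f)$ has a degenerate point form an irreducible hypersurface $\HH\subset V$. Its defining irreducible homogeneous polynomial $\Hu$ is \textit{the Hurwitz form}, written in Stiefel coordinates \cite[Theorem 1.1 and Proposition 2.4]{sturmfels17}. For $f\notin\HH$, the set $Z(f)$ consists of $d$ points.

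The diagonal torus of $\mathrm{GL}(N+1,\CC)$ rescales the columns of $f$, so that the weight of $f_{ik}$ is the $k$-th basis vector of $\ZZ^{N+1}$. \textit{The Hurwitz polytope} $\WHu\subset\RR^{N+1}$ is the convex hull of the weights of the monomials of $\Hu$.

For a lattice polytope $P$, let $\Vol(P)$ be its volume in its own affine span, normalized so that a unimodular simplex has volume one. Let $T$ be a triangulation of $(Q,A)$, that is, a triangulation of $Q$ with vertices in $A$. It is \textit{regular} if its $n$-simplices are the domains of linearity of a convex piecewise-linear function. For $j=n$ and $j=n-1$, define $\eta_{T,j}\in\ZZ^{N+1}$ by
$$
(\eta_{T,j})_k:=\sum_\sigma\Vol(\sigma),
$$
where the sum is over the $j$-simplices $\sigma$ of $T$ that have $\omega_k$ as a vertex and lie in a $j$-dimensional face of $Q$. The vectors $\eta_{T,n}$ of the regular triangulations are the vertices of the Chow polytope of $X$ \cite{ksz92,gkz94}. Ogusu and Sano proposed the following counterpart for the Hurwitz form.

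\begin{definition}[\cite{os23}]
\textit{The Hurwitz vector} of $T$ is $\xi_T:=n\,\eta_{T,n}-\eta_{T,n-1}$.
\end{definition}

The purpose of this note is to give a simple proof of the next theorem.

\begin{theorem}[Sano \cite{sano23}]\label{thm:main}
The vertices of $\WHu$ are exactly the Hurwitz vectors $\xi_T$ of the regular triangulations $T$ of $(Q,A)$. In particular, $\WHu$ is the convex hull of these vectors.
\end{theorem}

Ogusu and Sano \cite{os23} proved one inclusion for surfaces, by applying the description of discriminant polytopes in \cite{gkz94} to $X\times\PP^1$. Sano's proof of the full statement goes through K\"ahler geometry. It compares Paul's formula for the $K$-energy \cite{paul12} with the slope formula of Boucksom, Hisamoto and Jonsson \cite{bhj19}, evaluates the slope by Donaldson's toric formula \cite{donaldson02}, and then removes the contribution of the Chow form.

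We use neither energy functionals nor any result on Chow polytopes or discriminant polytopes. Given positive integers $\lambda_0,\ldots,\lambda_N$ and general coefficients $b_{ik},c_{ik}$, we consider the curve in $X\times\Cx$ defined by
$$
\sum_{k=0}^N(b_{ik}+c_{ik}t^{\lambda_k})\,x_k=0,\qquad 1\le i\le n.
$$
Projecting the curve to $\Cx$ shows that its Euler characteristic is minus the support function of $\WHu$ at $\lambda$. Cutting it along the torus orbits of $X$ expresses the same number by volumes. The open orbit accounts for the term $n\,\eta_{T,n}$ of $\xi_T$, and the orbits of codimension one account for $\eta_{T,n-1}$.

The ideas behind this argument have the following sources. For $\lambda=(1,\ldots,1)$ it is a variant of Sturmfels' computation of $\deg\Hu$ by the Riemann--Hurwitz formula \cite{sturmfels17}. Finding the Newton polytope of an eliminant by counting solutions is the method of Esterov and Khovanskii \cite{ek08}. The closest work is that of Esterov \cite{esterov10,esterov13}, who substitutes general polynomials for the coefficients of a system and reads off its discriminant from the jumps of the Euler characteristic of the fibers. His general theory describes the Newton polytope of $\Hu$ in all $n(N+1)$ variables as a signed Minkowski sum of mixed secondary polytopes. Our point is that, for the weight polytope, this idea can be carried out directly on a curve, without that theory. The final passage from the support function to the vertices is the standard comparison of cones, as in \cite[Chapter 7]{gkz94} and \cite{sano23}.

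Section \ref{sec:tools} recalls two classical facts, with their proofs. Section \ref{sec:proof} computes the support function (Proposition \ref{prop:support}) and deduces Theorem \ref{thm:main}.

\section{Zeros of general systems}\label{sec:tools}

We write $\chi$ for the topological Euler characteristic. It is additive over partitions of a complex algebraic variety into locally closed subvarieties. For standard facts on toric varieties we refer to \cite{fulton93}.

\subsection{The formulas of Kouchnirenko and Khovanskii}

\begin{theorem}[\cite{kouchnirenko76,khovanskii78}]\label{thm:kk}
Let $S\subset\ZZ^r$ be a finite set whose convex hull $P$ has dimension $r$. Let $Z\subset(\Cx)^r$ be the common zero set of $n$ general linear combinations of the monomials with exponents in $S$. Then
$$
\chi(Z)=
\begin{cases}
0&\text{if }r<n,\\
\Vol(P)&\text{if }r=n,\\
-n\Vol(P)&\text{if }r=n+1.
\end{cases}
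$$
\end{theorem}

\begin{proof}
Take a smooth projective toric variety $Y$ whose fan refines the normal fan of $P$. Its reduced boundary divisor $D$ satisfies $K_Y=-D$. The given monomials span a base point free linear system in a divisor class $E$ with $E^r=\Vol(P)$. By Bertini's theorem, $n$ general members meet in a smooth subvariety $\bar Z$ of codimension $n$ that is transverse to every orbit. This settles the cases $r\le n$. If $r=n+1$, then $Z$ is the curve $\bar Z$ with $D\cdot E^n$ points removed, and adjunction gives
\[
\chi(Z)=-(K_Y+nE)\cdot E^n-D\cdot E^n=-nE^{n+1}.\qedhere
\]
\end{proof}

\subsection{General points of the Hurwitz hypersurface}

At a general point of $\HH$, exactly two of the $d$ solutions have merged. The proof is the usual biduality argument (cf.\ \cite[Chapter 1]{gkz94}).

\begin{lemma}\label{lem:simple}
There is a dense Zariski open subset $U\subset\HH$ such that, for every $f\in U$, the gradient of $\Hu$ at $f$ is nonzero and $Z(f)$ has exactly $d-1$ points.
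\end{lemma}

\begin{proof}
Parametrize $X$ locally by $x=x(z)\in\CC^{N+1}$ with $z\in\CC^n$, and write $x'$ and $x''$ for the derivatives. The vector $x$ and the $n$ columns of $x'$ are linearly independent. A point $x\in Z(f)$ is degenerate if and only if the square matrix $J:=fx'$ satisfies $uJ=0$ for some row vector $u\ne0$. Thus $\HH$ is the image of
$$
R:=\{(x,[u],f)\in X\times\PP^{n-1}\times V\mid fx=0,\ ufx'=0\}.
$$
This is a vector bundle over $X\times\PP^{n-1}$, so it is smooth. By generic smoothness, $R\to\HH$ is a submersion over a dense Zariski open set $U$, on which we may also assume that the gradient of $\Hu$ does not vanish.

Let $(x,[u],f)\in R$ with $f\in U$. Every $\dot f\in T_f\HH$ lifts to a tangent vector $(\dot z,\dot u,\dot f)$ of $R$, which satisfies
\begin{equation}\label{eq:tangent}
\dot fx+J\dot z=0,\qquad \dot uJ+u\dot fx'+ufx''(\dot z,\cdot)=0.
\end{equation}
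Multiplying the first equation by $u$ gives $u\dot fx=0$. Since $T_f\HH$ is a hyperplane, it follows that
$$
T_f\HH=\{\dot f\in V\mid u\dot fx=0\}.
$$
Hence $f$ determines the rank one matrix $(u_ix_k)$ up to a scalar, and so it determines both $x\in X$ and $[u]$. In other words, $x$ is the only degenerate point of $Z(f)$, and $J$ has rank $n-1$.

Let $v$ span $\ker J$. Choose $\dot f$ with $\dot fx=0$ and $u\dot fx'v\ne0$. Then $\dot f\in T_f\HH$. The first equation of (\ref{eq:tangent}) gives $\dot z\in\CC v$, and the second, applied to $v$, gives $ufx''(v,v)\neq0$. After row operations on $f$ we may assume $u=(0,\ldots,0,1)$. Near $x$, the first $n-1$ equations then define a smooth curve tangent to $v$, on which the last equation vanishes to order exactly two. So $x$ is an isolated solution of multiplicity two, and all other solutions are simple. The multiplicities add up to $d$.
\end{proof}

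\section{Proof}\label{sec:proof}

\subsection{The support function}

For $\lambda\in\RR^{N+1}$, let $g_\lambda$ be the least concave function on $Q$ with $g_\lambda(\omega_k)\ge\lambda_k$ for all $k$. If all $\lambda_k$ are positive and $F\subset Q$ is a polytope, put
$$
F_\lambda:=\{(y,h)\in F\times\RR\mid 0\le h\le g_\lambda(y)\}.
$$
When $F$ is a face of $Q$, this is the convex hull of the points $(\omega_k,0)$ and $(\omega_k,\lambda_k)$ with $\omega_k\in F$, and it has dimension $\dim F+1$.

\begin{proposition}\label{prop:support}
For every $\lambda\in\ZZ_{>0}^{N+1}$,
$$
\max_{w\in\WHu}\langle w,\lambda\rangle
=n\Vol(Q_\lambda)-\sum_{F\text{ facet of }Q}\Vol(F_\lambda).
$$
\end{proposition}

\begin{proof}
Denote the left side by $m$, and let $\lambda(t)=\mathrm{diag}(t^{\lambda_0},\ldots,t^{\lambda_N})$. For $b,c\in V$, put
$$
f(t):=b+c\lambda(t),\qquad p(t):=\Hu(f(t)),
$$
$$
\Gamma:=\{(x,t)\in X\times\Cx\mid f(t)x=0\}.
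$$

\textit{Step 1: the roots of $p$.}
A monomial of weight $w$, evaluated at $f(t)$, equals its value at $c$ times $t^{\langle w,\lambda\rangle}$, plus terms of lower degree in $t$. Hence $\deg p\le m$, and the coefficient of $t^m$ is a nonzero polynomial in $c$. Also $p(0)=\Hu(b)$. So for general $(b,c)$, the polynomial $p$ has exactly $m$ roots in $\Cx$, counted with multiplicity.

\smallskip
\textit{Step 2: $\chi(\Gamma)$ from the orbits.}
The variety $X$ is the disjoint union of its torus orbits $O_F$, one for each face $F$ of $Q$. The orbit $O_F$ is a torus whose characters are the integer vectors parallel to $F$. If $\omega$ is a vertex of $F$, the equations of $\Gamma$ in $O_F\times\Cx$ are
$$
\sum_{\omega_k\in F}(b_{ik}+c_{ik}t^{\lambda_k})\,z^{\omega_k-\omega}=0,\qquad 1\le i\le n.
$$
These are $n$ general linear combinations of a fixed set of monomials, and the convex hull of the exponents is a translate of $F_\lambda$. Apply Theorem \ref{thm:kk} with $r=\dim F+1$ and sum over the faces. For general $(b,c)$ we obtain
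\begin{equation}\label{eq:orbits}
\chi(\Gamma)=-n\Vol(Q_\lambda)+\sum_{F\text{ facet of }Q}\Vol(F_\lambda).
\end{equation}

\textit{Step 3: $\chi(\Gamma)$ from the projection to $\Cx$.}
The conclusions of Steps 1 and 2 hold on a nonempty Zariski open set of pairs $(b,c)$. Fix $c$ such that they hold for general $b$, and consider
$$
\Psi:\HH\times\Cx\to V,\qquad \Psi(f,t)=f-c\lambda(t).
$$
Let $U$ be as in Lemma \ref{lem:simple}. Since $(\HH\setminus U)\times\Cx$ has smaller dimension than $V$, a general $b$ is not in its image. By Sard's theorem, we may also take $b$ to be a regular value of $\Psi$ on $U\times\Cx$.

If $p(t)=0$, then $\Psi(f(t),t)=b$. By the choice of $b$, we have $f(t)\in U$ and $f'(t)\notin T_{f(t)}\HH$, so $p'(t)\neq0$. Thus $p$ has $m$ distinct roots, and the fiber $Z(f(t))$ of $\Gamma\to\Cx$ over each of them has $d-1$ points. The complement of the roots in $\Cx$ has Euler characteristic $-m$. Over it, $\Gamma\to\Cx$ is proper and all points of the fibers are nondegenerate, so it is a covering with $d$ sheets. Therefore
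$$
\chi(\Gamma)=d\cdot(-m)+(d-1)\,m=-m.
$$
Comparison with (\ref{eq:orbits}) proves the proposition.
\end{proof}

\subsection{Cones in $\RR^{N+1}$}

For a regular triangulation $T$, let $\Cone(T)$ be the set of $\lambda\in\RR^{N+1}$ with the following property: for each $n$-simplex $\sigma$ of $T$, the affine function that takes the value $\lambda_k$ at each vertex $\omega_k$ of $\sigma$ is greater than $\lambda_k$ at every other point $\omega_k$ of $A$. For such $\lambda$, this affine function equals $g_\lambda$ on $\sigma$.

The set $\Cone(T)$ is an open cone. It is nonempty: if a convex function $g$ induces $T$, take $\lambda_k=-g(\omega_k)$ at the vertices of $T$ and $\lambda_k=-g(\omega_k)-1$ at the other points of $A$. The union of these cones is dense. Indeed, for $\lambda$ outside finitely many hyperplanes, each $n$-dimensional face of the graph of $g_\lambda$ contains only $n+1$ of the points $(\omega_k,\lambda_k)$, and then $-g_\lambda$ induces a triangulation $T$ with $\lambda\in\Cone(T)$.

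For a vertex $\xi$ of $\WHu$, let $\NC(\xi)$ be the set of $\lambda$ for which $\xi$ is the unique maximizer of $\langle\cdot,\lambda\rangle$ on $\WHu$. These are also nonempty open cones with dense union. Both $\Cone(T)$ and $\NC(\xi)$ are invariant under adding multiples of $(1,\ldots,1)$, the latter because $\Hu$ is homogeneous.

\subsection{Proof of Theorem \ref{thm:main}}

By density, every $\Cone(T)$ meets some $\NC(\xi)$, and every $\NC(\xi)$ meets some $\Cone(T)$. So it suffices to show that $\xi=\xi_T$ whenever $\Cone(T)\cap\NC(\xi)\ne\emptyset$. This intersection is an open cone that meets the positive orthant, so its points in $\ZZ_{>0}^{N+1}$ span $\RR^{N+1}$. Let $\lambda$ be such a point.

On a $j$-simplex $\sigma$ of $T$, the function $g_\lambda$ is affine, so its mean value is the average of its values at the vertices. Hence
$$
\Vol(\sigma_\lambda)
=(j+1)!\cdot\frac{\Vol(\sigma)}{j!}\cdot\frac{1}{j+1}\sum_k\lambda_k
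=\Vol(\sigma)\sum_k\lambda_k,
$$
where the sums are over the vertices $\omega_k$ of $\sigma$. Adding over the $n$-simplices of $T$, and over its $(n-1)$-simplices in $\partial Q$, we get
$$
\Vol(Q_\lambda)=\langle\eta_{T,n},\lambda\rangle,\qquad
\sum_{F\text{ facet of }Q}\Vol(F_\lambda)=\langle\eta_{T,n-1},\lambda\rangle.
$$
Proposition \ref{prop:support} now reads $\langle\xi,\lambda\rangle=\langle\xi_T,\lambda\rangle$. Since these $\lambda$ span $\RR^{N+1}$, we conclude that $\xi=\xi_T$. \qed

\begin{remark}
The same proof gives Theorem \ref{thm:main} for every normal projective toric variety $X$ with $L$ very ample and $d\ge2$. In this case $R$ is defined over the smooth locus of $X$, and $\HH$ is the closure of its image. The singular locus has dimension at most $n-2$, and passing through a given point imposes $n$ linear conditions on $f$. So the matrices $f$ for which $Z(f)$ meets the singular locus form a closed set $B\subset V$ of codimension at least two. Choose $U$ disjoint from $B$ in Lemma \ref{lem:simple}. In Step 3, the dimension count used for $\HH\setminus U$ shows that $f(\Cx)$ also misses $B$ for general $b$. Smoothness is used nowhere else.
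\end{remark}

\end{document}
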